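# An almost sure shape theorem for isotropic Brownian flows in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bargen proved a limit shape theorem, in probability, for connected sets transported by a planar isotropic Brownian flow with positive top Lyapunov exponent. Biskamp extended it to trajectories, again in the plane and in probability. We prove almost sure convergence of both the shape and the trajectories in every dimension $d\ge2$. Our hypothesis on the flow coincides with theirs in the plane and holds for every incompressible isotropic Brownian flow. The initial set need not be connected: all compact sets of Hausdorff dimension at least $\lfloor d/2\rfloor$ have the same limit shape. A threshold of order $d$ is necessary. In particular, for $d\ge9$ a segment can spread strictly more slowly than a ball.

## 1. Introduction

Let $d\ge2$. Let $b$ be a smooth isotropic covariance tensor on $\mathbb R^d$ with bounded derivatives, $b(0)=\mathrm{Id}$, and $b(x)\to0$ as $|x|\to\infty$. The last condition is the usual normalisation: a constant part of $b$ only adds a Brownian translation.

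Let $\Phi_{s,t}$ be the isotropic Brownian flow with covariance $b$, and put $\Phi_t=\Phi_{0,t}$. Write $B_L,B_N$ for the longitudinal and transverse correlation functions, and $\beta_L=-B_L''(0)$, $\beta_N=-B_N''(0)$. The Lyapunov exponents are
$$\lambda_i=\tfrac12\big((d-i)\beta_N-i\beta_L\big),\qquad 1\le i\le d.$$
For a bounded set $\mathcal X$ define the swept region and the set of rescaled trajectories by
$$\mathcal W_T(\mathcal X)=\bigcup_{t\le T}\Phi_t(\mathcal X),\qquad F_T(\mathcal X)=\{\,t\mapsto T^{-1}\Phi_{tT}(x):x\in\mathcal X\,\}\subset C([0,1],\mathbb R^d).$$
Let $\mathrm{Lip}(v)$ be the set of $v$-Lipschitz paths on $[0,1]$ starting at $0$. Balls $B(x,r)$ are closed, and $d_H$ is Hausdorff distance.

### Previous results

Linear lower and upper bounds on the spread, with non-matching constants, are due to Cranston, Scheutzow and Steinsaltz [6, 7, 18]. Scheutzow [17] gave an upper bound depending on the box dimension of the initial set. Dolgopyat, Kaloshin and Koralov [8] proved a shape theorem for *periodic* incompressible planar flows.

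For isotropic flows, the best results I know assume that $d=2$, that $\lambda_1>0$, and that $\mathcal X$ is connected with more than one point.

* Van Bargen [2, Theorem 2.1] found a deterministic ball $\mathcal B$ such that, for each $\varepsilon>0$,
$$(1-\varepsilon)T\mathcal B\subset\mathcal W_T(\mathcal X)\subset(1+\varepsilon)T\mathcal B\tag{1}$$
with probability tending to one. Almost surely, the left inclusion holds for all large $T$ and the right one holds along a subsequence.
* Biskamp [4, Theorem 3.1] proved, for compact $\mathcal X$, that $d_H(F_T(\mathcal X),\mathrm{Lip}(v))\to0$ in probability, where $v$ is the radius of $\mathcal B$.

The proofs rely on the topology of the plane.

### New results

We assume that the Lyapunov dimension exceeds $d/2$, that is,
$$\begin{cases}\lambda_1+\dots+\lambda_{d/2}>0,& d\text{ even},\\ \lambda_1+\dots+\lambda_{(d-1)/2}+\frac12\lambda_{(d+1)/2}>0,& d\text{ odd}.\end{cases}\tag{H}$$
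For $d=2$ this is exactly $\lambda_1>0$. It holds whenever $\beta_L<\beta_N$, and hence for all incompressible flows in all dimensions.

**Theorem 1.** Assume (H). There is a deterministic $v\in(0,\infty)$ with the following property. Let $\mathcal X$ be bounded with $\dim_H\overline{\mathcal X}\ge\lfloor d/2\rfloor$. For every $\varepsilon>0$ there is $c>0$ such that, for all large $T$,
$$\mathbb P\big(d_H(F_T(\mathcal X),\mathrm{Lip}(v))>\varepsilon\big)\le e^{-c\sqrt T}.$$
Moreover, almost surely, in Hausdorff distance as $T\to\infty$,
$$F_T(\mathcal X)\to\mathrm{Lip}(v),\qquad T^{-1}\Phi_T(\mathcal X)\to B(0,v),\qquad T^{-1}\mathcal W_T(\mathcal X)\to B(0,v).$$

For $d=2$ and $d=3$ this covers every bounded connected set with more than one point.

**Corollary 2.** Under van Bargen's hypotheses, almost surely both inclusions in (1) hold for all large $T$.

Indeed, Theorem 1 identifies $\mathcal B$ with $B(0,v)$ and gives the right inclusion. The left one is in [2].

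**Theorem 3.** Let $d\ge9$ and consider the incompressible flow with
$$b(x)=e^{-|x|^2/2}\Big(\mathrm{Id}-\frac{|x|^2\mathrm{Id}-xx^{\mathsf T}}{d-1}\Big).$$
Then $v\ge d/\sqrt8$. On the other hand, the cube $\mathcal X_j=[0,1]^j\times\{0\}$ satisfies almost surely
$$\limsup_{T\to\infty}T^{-1}\sup\{|y|:y\in\mathcal W_T(\mathcal X_j)\}\le\sqrt{j(d+j)}.$$
This is strictly less than $v$ when $1\le j\le d/9$.

Thus the planar statement that all nontrivial connected sets share one limit shape is false in high dimension. The threshold in Theorem 1 is optimal up to a constant factor.

For $d\ge3$, (H) is stronger than $\lambda_1>0$, and I do not treat the remaining compressible flows. The exact inner inclusion in (1), as opposed to Hausdorff convergence, is claimed only in Corollary 2.

### Method and credits

We define $v$ by large deviations, which makes the upper bound easy. For the lower bound we use Oseledets' theorem to show that any long orbit consists mostly of pieces that carry a $k$-dimensional set of subexponential size along with them. A concentration argument shows that chains of such pieces with speed close to $v$ are typical. Time reversal reduces to $k\le d/2$. We then glue the pieces together with capacity estimates, which replace planar topology.

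Several ideas are borrowed:

* time reversal from [2] and ball chasing from [18];
* energies of transported measures from [9] and a singular value estimate from [10];
* drift estimates from [11] and the martingale method of first-passage percolation from [13];
* the use of Oseledets splittings to perturb orbits from Pesin–Katok theory [12];
* second moment methods for intersections [16] and for directed polymers [5].

## 2. Preliminaries

Constants $c,C$ depend only on the flow unless indicated otherwise. We write $U^\delta$ for the closed $\delta$-neighbourhood of $U$, and $|x|_*=\min(|x|,1)$. Selections from random compact sets are made measurably. We assume (H) throughout.

### 2.1 Standard facts

We use the following facts from [3, 14, 15].

**(F1)** The flow has stationary independent increments, and its law is invariant under conjugation by isometries. Each $\Phi_t(x)-x$ is a standard Brownian motion. The map $\Phi_t^{-1}$ has the law of $\Phi_t$.

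**(F2)** For $x\ne x'$, the pair $X_t=\frac12(\Phi_t(x)+\Phi_t(x'))$, $Z_t=\Phi_t(x)-\Phi_t(x')$ is a diffusion with generator
$$\tfrac14\operatorname{tr}\big((\mathrm{Id}+b(Z))D_X^2\big)+\operatorname{tr}\big((\mathrm{Id}-b(Z))D_Z^2\big).$$
Here $\mathrm{Id}+b\ge c\,\mathrm{Id}$ and $c|z|_*^2\,\mathrm{Id}\le\mathrm{Id}-b(z)\le C|z|_*^2\,\mathrm{Id}$. By Itô's formula,
$$\mathbb E|Z_t|_*^{-a}\le C_a|Z_0|_*^{-a}\qquad(a\ge0,\ t\le2).\tag{2}$$

**(F3)** For a unit vector $u$, $\log|D\Phi_t(x)u|$ is a Brownian motion with drift $\lambda_1$ and variance parameter $\beta_L$. It is independent of the path $\Phi_\cdot(x)$, because $\nabla b(0)=0$. The singular values of $D\Phi_t(x)$ are almost surely $e^{\lambda_it+o(t)}$.

**(F4)** The suprema over a ball of $\|D\Phi_1\|$, $\|(D\Phi_1)^{-1}\|$ and $\|D^2\Phi_1\|$ have all moments. The supremum of $|\Phi_s(y)-y|$ over $s\le1$ and $y$ in a ball has all exponential moments. These follow from pointwise moment bounds and Sobolev embedding, applied in the last case to $e^{\theta\cdot\Phi_s(y)}$.

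### 2.2 Choice of units

Theorem 1 is invariant under the rescaling $\Phi_t(x)\mapsto\tau^{-1/2}\Phi_{\tau t}(\tau^{1/2}x)$. We use this once. Put
$$c_d=2\sup_X\sum_Q\mathbb P(X+\mathcal N\in Q)^{1/2}<\infty.$$
Here $X$ ranges over random points of $[0,1]^d$, $\mathcal N$ is an independent standard Gaussian vector, and $Q$ ranges over half-open unit lattice cubes.

**Lemma 4.** After rescaling, there are a Borel set $\mathcal G$ of matrices and numbers $0<a_1\le1\le a_0$ such that the following holds, with $A=D\Phi_1(0)$ and $\pi=\mathbb P(A\notin\mathcal G)$. For all unit $u$ and $\alpha\in[1,d/2]$,
$$\mathbb E|Au|^{-\alpha}\le a_0,\qquad\mathbb E[|Au|^{-\alpha};A\in\mathcal G]\le a_1,$$
and
$$4\log c_d+\log8+(1-\pi)\log a_1+\pi\log a_0\le-1.\tag{3}$$

*Proof.* By (H) there are $\gamma_i\in(0,1)$ with $\sum\gamma_i=d/2$ and $2\gamma:=\sum\gamma_i\lambda_i>0$. If $A$ has singular values $\sigma_i$, then $|Au|\ge\sigma_i|u_i|$ in a suitable orthonormal basis. For the uniform probability measure on the sphere, therefore,
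$$\int|Au|^{-d/2}du\le\prod_i\sigma_i^{-\gamma_i}\int\prod_i|u_i|^{-\gamma_i}du\le C\prod_i\sigma_i^{-\gamma_i}.$$
Let $\mathcal G$ be the set of matrices for which the left side is at most $e^{-\gamma\tau}$, and take $A=D\Phi_\tau(0)$. By (F3), $\pi\to0$ as $\tau\to\infty$, and we may take $a_0=e^{C\tau}$.

By isotropy the restricted expectation does not depend on $u$. Averaging over $u$ and using Jensen's inequality, we may take $a_1=e^{-2\gamma\tau/d}$. So (3) holds for large $\tau$. ∎

These units are fixed until the end of Section 6.

### 2.3 Tame orbits and the speed

For integer $j\ge0$ and $z\in\mathbb Z^d$, write $f=\Phi_{j,j+1}$ and set
$$\xi_j(z)=1+\sup_{y\in B(z,\sqrt d+1)}\Big\{\sup_{j\le s\le j+1}|\Phi_{j,s}(y)-y|+\log\big(1+\|Df(y)\|+\|Df(y)^{-1}\|+\|D^2f(y)\|\big)\Big\}.$$
These variables have a common law with all exponential moments. So we can fix a nondecreasing function $g$ with $g(u)\ge u$, $g(u)/u\to\infty$ and $\mathbb E\,\xi^de^{g(\xi)}<\infty$.

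Along an orbit $x_j=\Phi_j(x)$, let $z_j$ be a nearest lattice point to $x_j$ and write $\xi_j=\xi_j(z_j)$. The orbit is *tame* on $[t,t+n]$ if $\sum_{t\le j<t+n}g(\xi_j)\le Kn$, where $K$ is fixed by the next lemma.

**Lemma 5.** There is $K\ge1$ such that, for $R\ge1$, the probability that some orbit lying in a given ball of radius $R$ at time $t$ is not tame on $[t,t+n]$ is at most $CR^de^{-n}$.

*Proof.* Take $t=0$ and fix $z_0$. Sum $\exp\sum_{j<n}g(\xi_j(z_j))$ over all lattice paths with $|z_{j+1}-z_j|\le\xi_j(z_j)+\sqrt d$. By independence in time, the sum has expectation at most $(C\,\mathbb E\,\xi^de^{g(\xi)})^n$. Apply Markov's inequality and sum over $z_0$. ∎

Since $g$ is superlinear, there is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that an orbit tame on an interval of length $n$ satisfies
$$\sum_{j\in J}\xi_j\le\omega(|J|/n)\,n\tag{4}$$
for every set $J$ of steps in that interval.

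Put $D_n=\sup_{|x|\le1}|\Phi_n(x)-x|$ and define
$$v=\inf\Big\{u:\ \limsup_{n\to\infty}n^{-1}\log\mathbb P(D_n>un)<0\Big\}.\tag{5}$$
Lemma 5 gives $v\le K$. A union bound gives, for every $\varepsilon>0$ and large $n$,
$$\mathbb P\Big(\sup_{|x|\le n^3}|\Phi_n(x)-x|>(v+\varepsilon)n\Big)\le e^{-c_\varepsilon n}.\tag{6}$$

### 2.4 Energies

For a kernel $\kappa$ put $\mathcal E_\kappa(\mu)=\iint\kappa(x-y)\,d\mu(x)\,d\mu(y)$. Write $\mathcal E_a$ when $\kappa=|\cdot|_*^{-a}$.

A compact set $U$ is **$(k,L)$-rich at $z$** if $U\cap B(z,L)$ carries a probability measure with $\mathcal E_k\le e^L$. It is then $(k,L+|z-z'|)$-rich at any $z'$.

Let $\mu^\delta$ be the convolution of $\mu$ with the uniform law on $B(0,\delta)$.

**Lemma 6.** Let $1\le j\le d-1$, $0<a\le j$, $0<\delta<1/2$ and $H\ge1$. If a probability measure satisfies $\mu(B(x,s))\le Hs^a$ for all $x,s$, then
$$\mathcal E_j(\mu^\delta)\le CH\delta^{a-j}\log(1/\delta).$$

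*Proof.* We have $\mu^\delta(B(x,s))\le Hs^a$ for all $s$, and $\mu^\delta(B(x,s))\le(s/\delta)^dH(2\delta)^a$ for $s\le\delta$. Insert these bounds in
$$\mathcal E_j(\mu^\delta)\le1+j\int_0^1s^{-j-1}\sup_x\mu^\delta(B(x,s))\,ds.\qquad∎$$

## 3. Steering a measure

Consider the kernels
$$\kappa(x)=\min\big(|x|_*^{-d/2},\ \Lambda|x|_*^{-k}\big),\qquad1\le k\le d/2,\quad1\le\Lambda\le\infty.\tag{7}$$
They include $|\cdot|_*^{-k}$ and $|\cdot|_*^{-d/2}$. All constants in this section are uniform over this family.

**Proposition 7.** There is $C_1\ge1$ with the following property. Let $L\ge1$, and let $\mu$ be a probability measure on a compact set $U\subset B(z,L)$ with $\mathcal E_\kappa(\mu)\le e^L$. For every integer $n\ge C_1L$ one can construct, using the flow on $[0,n]$ and independent auxiliary randomness, a probability measure $\mu_n$ on $\Phi_n(U)$ such that:

(a) for every $s\ge1$, with probability at least $1-Ce^{-cs}$, $\mu_n$ is carried by $B(z,s)$ and $\mathcal E_\kappa(\mu_n)\le e^s$;

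(b) for every $a\in[0,d]$, with probability at least $1-e^{-n}$, $\mathcal E_a(\mu_n)\le e^{C_1n}\mathcal E_a(\mu)$.

*Proof.* Take $z=0$ and write $\mathcal E=\mathcal E_\kappa$. A *state* is a probability measure $\nu$ of finite energy carried by a closed lattice cube. Its barycentre is $\bar\nu$. We build a Markov chain of states. Each step uses the next unit increment $f$ of the flow.

*The unbiased step.* Put $\iota(x)=1$ if $Df(x)\in\mathcal G$, and $\iota(x)=0$ otherwise. Partition $\mathbb R^d$ according to $\iota(x)$ and the lattice cube containing $f(x)$. Sample $X\sim\nu$ independently of $f$. Let $E$ be its class, and put
$$p=\nu(E),\qquad\iota=\iota(X),\qquad\nu'=p^{-1}f_*(\nu|_E).$$
Then
$$\mathbb E\bar\nu'=\mathbb Ef(X)=\bar\nu,\qquad|\bar\nu'-\bar\nu|\le|f(X)-X|+2\sqrt d,\qquad\mathbb Ep^{-1/2}=\mathbb E\sum_E\nu(E)^{1/2}\le c_d.$$

Define
$$\varrho_0=\frac{\mathcal E(f_*\nu)}{\mathcal E(\nu)},\qquad\varrho_1=\frac{\mathcal E(f_*(\nu|_{\{Df\in\mathcal G\}}))}{\mathcal E(\nu)},\qquad G=2\log\frac1p+\log(\varrho_\iota+a_\iota).$$
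Then $\log\mathcal E(\nu')-\log\mathcal E(\nu)\le G$ and $G\ge\log a_1$. By (2), $\mathbb E\varrho_0\le C$, so Hölder's inequality gives
$$\mathbb Ee^{G/5}\le(\mathbb Ep^{-1/2})^{4/5}(\mathbb E\varrho_0+a_0)^{1/5}\le C.$$
The same computation gives, when $\mathcal E_a(\nu)<\infty$,
$$\mathbb E\big(\mathcal E_a(\nu')/\mathcal E_a(\nu)\big)^{1/5}\le C.\tag{8}$$

For $\alpha\in\{k,d/2\}$ and a unit vector $u$, we have $r^\alpha|f(x+ru)-f(x)|_*^{-\alpha}\to|Df(x)u|^{-\alpha}$ as $r\to0$. These variables are uniformly integrable by (2). By (F1) and Lemma 4 there is therefore $r_1>0$ such that, for $0<|x-y|<r_1$,
$$\mathbb E\,\kappa(f(x)-f(y))\le2a_0\kappa(x-y),\qquad\mathbb E[\kappa(f(x)-f(y));Df(x)\in\mathcal G]\le2a_1\kappa(x-y).$$
Pairs with $|x-y|\ge r_1$ contribute at most a constant to the expected energies. Hence there is $\mathcal E_*\ge1$ such that $\mathcal E(\nu)>\mathcal E_*$ implies $\mathbb E\varrho_0\le3a_0$ and $\mathbb E\varrho_1\le3a_1$. In that case
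$$\mathbb E\log(1+\varrho_\iota/a_\iota)\le\log\mathbb E(1+\varrho_0/a_0+\varrho_1/a_1)\le\log8.$$
Also $\mathbb E\log(1/p)\le2\log c_d$. So (3) gives $\mathbb EG\le-1$. We use the unbiased step when $\mathcal E(\nu)>\mathcal E_*$.

*The biased step.* Suppose $\mathcal E(\nu)\le\mathcal E_*$, and let $e$ be a unit vector with $\bar\nu=|\bar\nu|e$. Perform the unbiased step twice, with the same $f$ and independent samples $X_1,X_2$. Keep the outcome with the smaller value of $\bar\nu'\cdot e$. Expectations of nonnegative quantities at most double, so the moment bounds above persist.

Since $\kappa\ge|\cdot|_*^{-1}$, we have $|X_1-X_2|\ge1/(2\mathcal E_*)$ with probability at least $1/2$. The diffusion $Z$ of (F2) is elliptic on $\mathbb R^d\setminus\{0\}$. By the support theorem and compactness, $|(f(X_1)-f(X_2))\cdot e|>2\sqrt d+1$ with probability bounded below. Therefore
$$\mathbb E(\bar\nu'-\bar\nu)\cdot e=-\tfrac12\mathbb E|(\bar\nu_1'-\bar\nu_2')\cdot e|\le-c_0<0.$$

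*A Lyapunov function.* For $0<\zeta\le1\le R$ put
$$h(x)=\sqrt{R^2+|x|^2},\qquad W(\nu)=h(\bar\nu)+\zeta\log\mathcal E(\nu).$$
The increment of $W$ is at most $\Delta=h(\bar\nu')-h(\bar\nu)+\zeta G$, and $|\Delta|$ has a uniformly bounded exponential moment. Since $\|D^2h\|\le1/R$,
$$\mathbb E\Delta\le\begin{cases}-\zeta+C/R,&\mathcal E(\nu)>\mathcal E_*,\\-c_0/2+C\zeta+C/R,&\mathcal E(\nu)\le\mathcal E_*,\ |\bar\nu|\ge R.\end{cases}$$
Choose $\zeta$ small and then $R$ large. Then $\mathbb E\Delta\le-\zeta/2$ whenever $W(\nu)\ge2R+\zeta\log\mathcal E_*$. Taylor expansion gives, for a small fixed $\theta>0$ and all states,
$$\mathbb Ee^{\theta W(\nu')}\le e^{-c}e^{\theta W(\nu)}+C.$$

Start the chain at $\mu_0$, the normalised restriction of $\mu$ to a lattice cube of mass at least $cL^{-d}$. This multiplies each energy by at most $CL^{2d}$, so $W(\mu_0)\le CL$. For $n\ge C_1L$ we obtain $\mathbb Ee^{\theta W(\mu_n)}\le C$, which gives (a). Iterating (8) and using Markov's inequality gives (b), after enlarging $C_1$. ∎

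In particular, for $1\le k\le d/2$ and $n\ge C_1L$,
$$U\text{ is }(k,L)\text{-rich at }z\ \Longrightarrow\ \mathbb P\big(\Phi_n(U)\text{ is }(k,s)\text{-rich at }z\big)\ge1-Ce^{-cs}.\tag{9}$$
Taking $U=B(0,1)$, $|z|=L-1$, $s$ a large constant and $L\to\infty$ shows that $v\ge1/C_1>0$.

## 4. Sets of complementary dimension meet

Let $p(x,y)$ be the Gaussian density of $\Phi_1(x)$.

**Lemma 8.** For $x\ne x'$, the pair $(\Phi_1(x),\Phi_1(x'))$ has a density $q(x,x';y,y')$, and
$$q(x,x';y,y')\le C|x-x'|_*^{-a}\,|y-y'|_*^{a-d}\qquad(0\le a\le d).$$
Moreover, $q(x,x';y,y')-p(x,y)p(x',y')\to0$ as $|x-x'|\to\infty$, uniformly for bounded $|y-x|$ and $|y'-x'|$.

*Proof.* The pair never meets the diagonal. Fix $y\ne y'$ and put $\rho=|y-y'|_*$. Use the coordinates $(X,Z/\rho)$ on the ball of radius $1/2$ about the point corresponding to $(y,y')$. There the generator in (F2) is uniformly elliptic and all derivatives of its coefficients are bounded, uniformly in $y,y'$. The bound on first derivatives uses $\nabla b(0)=0$.

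Interior estimates for the forward equation on the time interval $[1/2,2]$ show that the density in these coordinates is smooth. They bound its value and gradient at the centre, at time $1$, by a constant times the mass of the cylinder. Hence, by (2),
$$\rho^dq\le C\sup_{t\le2}\mathbb P(|Z_t|_*\le2\rho)\le C(\rho/|x-x'|_*)^a.$$

As $|x-x'|\to\infty$, the cross-variation $\int_0^1b(Z_t)\,dt$ tends to zero in probability. So the two displacements converge in law to independent standard Gaussian vectors. By the gradient bound their joint densities are locally equicontinuous, and hence converge locally uniformly. ∎

**Proposition 9.** There is $C_2\ge C_1$ with the following property. Let $1\le k\le d/2$. Suppose $U$ is $(k,L)$-rich at $z$, $S$ is $(d-k,L)$-rich at $z$, and $n\ge C_2L$ is an integer. Then
$$\mathbb P(\Phi_n(U)\cap S\ne\emptyset)\to1\quad\text{as }L\to\infty,$$
uniformly in $U,S,z,n$.

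*Proof.* Let $\mu$ on $U$ and $\nu$ on $S$ witness richness. Put
$$n_2=\lceil2C_1L\rceil,\qquad\Lambda=e^{L+C_1n_2},\qquad n_1=n-1-n_2,$$
and let $\kappa$ be the kernel (7). Then $\mathcal E_{d/2}(\nu)\le e^L$ and $\mathcal E_\kappa(\mu)\le e^{2L+C_1n_2}$. Choose $C_2$ so that $n\ge C_2L$ implies $n_1\ge C_1(2L+C_1n_2)$.

Write $\Phi_n=\psi_2\circ f\circ\psi_1$, with independent factors of durations $n_2,1,n_1$. By (F1), $\psi_2^{-1}$ has the law of $\Phi_{n_2}$.

Fix $\eta>0$, and then $s$ so that the failure probability in Proposition 7(a) is at most $\eta$. Take points $z_1,\dots,z_J$ at mutual distances at least $R$, where $J$ and $R$ will depend only on $\eta$. For large $L$ they can be placed in $B(z,L)$.

Apply Proposition 7 with centre $z_i$ to $\mu,\psi_1$ and to $\nu,\psi_2^{-1}$. For large $L$, with probability at least $1-3\eta$, we get probability measures $\mu_i$ on $\psi_1(U)\cap B(z_i,s)$ and $\nu_i$ on $\psi_2^{-1}(S)\cap B(z_i,s)$ with
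$$\mathcal E_\kappa(\mu_i)\le e^s,\qquad\mathcal E_{d/2}(\nu_i)\le e^s,\qquad\mathcal E_{d-k}(\nu_i)\le\Lambda.$$
Call such an index *good*. By Markov's inequality, at least $J/2$ indices are good with probability at least $1-6\eta$. Condition on everything except $f$, and suppose this event occurs.

For $0<\rho<1$ and good $i$, let $h_i$ be the density of $\nu_i^\rho$, and put $Y_i=\int h_i(f(x))\,d\mu_i(x)$. Then $\mathbb EY_i=\iint p\,d\mu_i\,d\nu_i^\rho\ge c_s>0$.

Lemma 8, with $a=d/2$ and with $a=k$, gives
$$q(x,x';y,y')\le C\kappa(x-x')\big(|y-y'|_*^{-d/2}+\Lambda^{-1}|y-y'|_*^{k-d}\big).$$
For $0<a<d$ the kernel $|x|^{-a}$ is positive definite, so convolution with a probability measure does not increase its energy. Hence $\mathcal E_a(\nu_i^\rho)\le2\mathcal E_a(\nu_i)$, and so $\mathbb EY_i^2\le C_s$.

For $i\ne j$, Lemma 8 gives $\operatorname{Cov}(Y_i,Y_j)\le\gamma_s(R)$, where $\gamma_s(R)\to0$ as $R\to\infty$. By Chebyshev's inequality,
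$$\mathbb P\Big(\sum_{i\text{ good}}Y_i=0\Big)\le c_s^{-2}\big(2C_s/J+\gamma_s(R)\big)\le\eta$$
for suitable $J$ and $R$ independent of $\rho$.

If the sum is positive, the compact sets $f(\psi_1(U))$ and $\psi_2^{-1}(S)$ are within distance $\rho$. Letting $\rho\downarrow0$, we conclude that they intersect with unconditional probability at least $1-7\eta$. ∎

## 5. Fast chains of crossings

Fix $0<\varepsilon<\min\{1,\ v/10,\ v^2/(10d)\}$. For an integer $m$ put
$$\ell=\varepsilon m,\qquad r=e^{-\ell}.$$

### 5.1 Crossings

Let $k\in\{0,\dots,d\}$. A diffeomorphism $f$ has a **$k$-crossing at $x$** if there are linear maps $P:\mathbb R^d\to\mathbb R^{d-k}$ and $Q:\mathbb R^d\to\mathbb R^k$, of norm at most $1$, with the following property. For all $s\in\mathbb R^{d-k}$ and $a\in\mathbb R^k$ with $|s|,|a|\le r$, there is $y$ such that
$$|y-x|\le1,\qquad|f(y)-f(x)|\le1,\qquad P(y-x)=s,\qquad Q(f(y)-f(x))=a.$$
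The set of such $x$ is closed. If $f$ has a $k$-crossing at $x$, then $f^{-1}$ has a $(d-k)$-crossing at $f(x)$.

Call a sequence of invertible matrices $A_0,\dots,A_{m-1}$ *$k$-regular* if, for some $P,Q$ of norm at most $1$, the linear map
$$\mathcal L(y_0,\dots,y_m)=\big(Py_0,\ (y_{j+1}-A_jy_j)_{j<m},\ Qy_m\big)$$
is invertible with $\|\mathcal L^{-1}\|<e^{\ell/3}$. Both spaces carry the maximum of the Euclidean norms of the components. This is an open condition on the matrices.

**Lemma 10.** Suppose an orbit $x_0,\dots,x_m$ has $k$-regular Jacobians $A_j=D\Phi_{j,j+1}(x_j)$, and $\max_{j<m}\xi_j\le\ell/3$. Then $\Phi_m$ has a $k$-crossing at $x_0$.

*Proof.* Put $R_j(y)=\Phi_{j,j+1}(x_j+y)-x_{j+1}-A_jy$. If $|y|\le e^{-2\ell/3}$, then $|R_j(y)|\le e^{\ell/3}|y|^2\le r$. So the continuous map
$$(y_j)\mapsto\mathcal L^{-1}\big(s,(R_j(y_j))_{j<m},a\big)$$
sends the ball of radius $e^{-2\ell/3}$ into itself. At a Brouwer fixed point, $(x_j+y_j)$ is an orbit with the required boundary values. ∎

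Fix an integer $N$. A *run* is an integer time interval $[t,t+Nm]$, divided into $N$ *blocks* of length $m$. A run is *regular* for a matrix sequence if all its blocks are $k$-regular for one common $k$. The next lemma is deterministic.

**Lemma 11.** Let $\eta>0$ and let $\mathcal M\subset\mathbb N$ be infinite. There is $n_0$ with the following property. If $n\ge n_0$ and
$$\sum_{j<n}\log\max(\|A_j\|,\|A_j^{-1}\|)\le Kn,$$
then there is $m\in\mathcal M$, $m\le n_0$, such that all but at most $\eta n$ of the runs contained in $[0,n]$ are regular.

*Proof.* Suppose not, and take a counterexample for each $n_0$. Extend it periodically and shift it by a uniformly random amount. This gives stationary laws on $GL_d(\mathbb R)^{\mathbb Z}$, which are tight by the assumed bound. Let $\mathbf P$ be a subsequential limit. It is stationary, and $\log\max(\|A_0\|,\|A_0^{-1}\|)$ is $\mathbf P$-integrable.

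Write $A_{i\to j}=A_{j-1}\cdots A_i$. The two-sided Oseledets theorem [1] gives, $\mathbf P$-almost surely, an invariant splitting with two properties:

* on each summand, $|A_{0\to j}w|=e^{\chi j+o(j)}|w|$ uniformly in $w$, where $\chi$ is its exponent;
* the projections onto the summands at time $j$ have norm $e^{o(j)}$.

Let $\Pi_j^+$ be the projection onto the summands with $\chi>0$. Let $k$ be its rank, and put $\Pi_j^-=\mathrm{Id}-\Pi_j^+$. Then
$$\max_{0\le i\le j\le Nm}\big(\|A_{i\to j}\Pi_i^-\|+\|A_{i\to j}^{-1}\Pi_j^+\|\big)\le e^{o(m)}.$$
Every solution of $y_{j+1}-A_jy_j=w_j$ on $[0,m]$ satisfies
$$y_j=A_{0\to j}\Pi_0^-y_0+\sum_{i<j}A_{i+1\to j}\Pi_{i+1}^-w_i+A_{j\to m}^{-1}\Pi_m^+y_m-\sum_{j\le i<m}A_{j\to i+1}^{-1}\Pi_{i+1}^+w_i.$$
Take for $P$ and $Q$ the maps $\Pi_0^-$ and $\Pi_m^+$, divided by their norms when nonzero, with their ranges identified isometrically with Euclidean spaces. The formula shows that $\mathcal L$ is injective, hence invertible, and that $\|\mathcal L^{-1}\|\le e^{o(m)}$. The same argument applies to the other blocks of $[0,Nm]$, with the same $k$.

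So for some $m\in\mathcal M$ the run $[0,Nm]$ is regular with $\mathbf P$-probability greater than $1-\eta$. Regularity is an open condition, so the same holds for the approximating laws far along the subsequence. This contradicts their choice. ∎

### 5.2 An auxiliary growth process

Let $f_1,f_2,\dots$ be independent copies of $\Phi_m$. The *chain process of type $k$* is given by $\Gamma_0=\{0\}$ and
$$\Gamma_i=\Gamma_{i-1}^{\ell}\ \cup\ \big\{f_i(x):\ x\in\Gamma_{i-1}^{\ell},\ f_i\text{ has a }k\text{-crossing at }x,\ |f_i(x)-x|\le Km\big\}.\tag{10}$$
These sets are compact. For a unit vector $e$ put $Y=\max_{x\in\Gamma_N}x\cdot e$. Its law does not depend on $e$.

**Lemma 12.** We have $\mathbb P(|Y-\mathbb EY|\ge\varepsilon Nm)\le2e^{-c_\varepsilon N}$, where $c_\varepsilon>0$ does not depend on $m,N,k$.

*Proof.* Put $J=\lceil K/\varepsilon\rceil+1$. The update (10) is monotone, and $\Gamma_{i-1}^\ell\subset\Gamma_i\subset\Gamma_{i-1}^{J\ell}$. Let $V_n(E)$ be the expectation of $\max_{x\in\Gamma_n}x\cdot e$ when the process starts from the compact set $E$. Then
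$$V_n(\Gamma_{i-1})\le V_n(\Gamma_i)\le V_n(\Gamma_{i-1}^{J\ell})\le V_{n+J}(\Gamma_{i-1})\le V_n(\Gamma_{i-1})+J^2\ell.$$
The third inequality holds because the first $J$ steps cover the $J\ell$-neighbourhood. The fourth holds because each of the last $J$ steps advances by at most $J\ell$.

Thus the Doob martingale $V_{N-i}(\Gamma_i)$ of $Y$ has increments bounded by $J^2\varepsilon m$. Apply Azuma's inequality. ∎

**Proposition 13.** There is $N=N(\varepsilon)$ such that, for every sufficiently large $m$, there is an integer $k=k(m)\in[1,d/2]$ for which the chain process of type $k$ satisfies
$$\mathbb P\big(Y\ge(v-6\varepsilon)Nm\big)\ge1-\varepsilon.$$

*Proof.* Choose $\eta>0$ with $\omega(3\eta)\le\varepsilon$. The integer $N$ is chosen below, depending only on $\varepsilon$, and large enough that $2e^{-c_\varepsilon N}\le\varepsilon$. By Lemma 12 it suffices to exclude an infinite set $\mathcal M$ such that
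$$\mathbb EY<(v-5\varepsilon)Nm\qquad\text{for all }m\in\mathcal M\text{ and all integers }1\le k\le d/2.$$
Suppose such a set exists. Lemma 12 and a finite net of directions give, for these $m$ and $k$,
$$\mathbb P\Big(\max_{x\in\Gamma_N}|x|\ge(v-3\varepsilon)Nm\Big)\le C_\varepsilon e^{-c_\varepsilon N}.\tag{11}$$

*Step 1: exceptional runs are unlikely.* Every point is within $\ell/2$ of the grid $(\ell/\sqrt d)\mathbb Z^d$. Call a run *exceptional at the grid point $w$* if some orbit that starts the run in $B(w,\ell)$ has one of these properties:

* **(A)** It is not tame on one of the blocks.
* **(B$_k$)**, for some $0\le k\le d$: each block map has a $k$-crossing at the corresponding orbit point and moves that point by at most $Km$, and the displacement over the run is at least $(v-2\varepsilon)Nm$.

For (A), the first non-tame block starts in $B(w,\ell+KNm)$. By Lemma 5 the probability tends to $0$ as $m\to\infty$.

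For (B$_k$) with $1\le k\le d/2$, the endpoint belongs to the chain process started at $w$, and is at distance at least $(v-3\varepsilon)Nm$ from $w$. So (11) bounds the probability.

For (B$_0$), some block moves its orbit point by at least $(v-2\varepsilon)m$. For large $m$, the $0$-crossing then provides a set of volume at least $cr^d$, inside $B(w,CNm)$, whose points are all moved by at least $vm/2$. One-point motions are Brownian, so Fubini's theorem and Markov's inequality bound the probability by
$$CN(Nm)^d\,e^{d\varepsilon m}\,e^{-v^2m/9},$$
which tends to $0$ as $m\to\infty$.

For (B$_k$) with $k>d/2$, reverse time. The inverse block maps, in reverse order, are independent copies of $\Phi_m$. The reversed orbit has property (B$_{d-k}$) and starts within $\ell$ of one of at most $C_\varepsilon N^d$ deterministic grid points. The previous two cases apply.

After removing finitely many elements from $\mathcal M$, a given run is therefore exceptional at a given grid point with probability at most
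$$p_N=C_\varepsilon N^de^{-c_\varepsilon N}.$$

*Step 2: no tame orbit meets many exceptional runs.* Fix $m\in\mathcal M$ and an offset $t_0\in[0,Nm)$. Let $n$ be large and put $M=n/(Nm)$. Consider the consecutive runs in $[0,n]$ that start at the times $t_0+iNm$. There are at most $M$ of them.

To an orbit from $B(0,1)$ that is tame on $[0,n]$, associate the grid points $w_i$ nearest to its positions at these times, with $w_{-1}=0$. In grid units, $\sum_i|w_i-w_{i-1}|\le HM$, where $H=C_\varepsilon N$. The number of grid sequences obeying this bound is at most
$$e^M\Big(\sum_{w\in\mathbb Z^d}e^{-|w|/H}\Big)^M\le(C'_\varepsilon N^d)^M.$$
Disjoint runs are independent. So the probability that, for some such sequence, at least $\eta M$ runs are exceptional at their grid points is at most $(2C'_\varepsilon N^dp_N^\eta)^M$. We choose $N$ so large that this is at most $2^{-M}$.

*Step 3: contradiction.* Take $n_0$ from Lemma 11. Outside an event of probability at most
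$$Ce^{-n}+Nn_0^2\,2^{-n/(Nn_0)},$$
all orbits from $B(0,1)$ are tame on $[0,n]$, and the event of Step 2 fails for every $m\in\mathcal M$ with $m\le n_0$ and every offset.

Fix such an orbit, and choose $m$ by applying Lemma 11 to its Jacobians. By averaging, some offset has at most $\eta M$ irregular runs. At most $\eta M$ runs with this offset are exceptional.

On a regular, non-exceptional run the orbit is tame on each block. By (4), $\xi_j\le\omega(1/m)m\le\ell/3$ there, provided the small elements of $\mathcal M$ were removed beforehand. Lemma 10 gives crossings of a common type $k$ in all blocks. Since (B$_k$) fails, the displacement over this run is less than $(v-2\varepsilon)Nm$.

The remaining steps number at most $2\eta n+2Nn_0\le3\eta n$. By (4) they contribute at most $\varepsilon n$ to the displacement. Hence $\mathbb P(D_n>(v-\varepsilon)n)$ decays exponentially in $n$, contradicting (5). ∎

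## 6. Proof of Theorem 1

### 6.1 Following a chain with the flow

Keep $\varepsilon,N,m$ and $k=k(m)$ from Section 5. Put
$$L=(d+1)\ell,\qquad n=\lceil2C_2L\rceil,\qquad\sigma=N(m+n).$$
For large $m$ we have $n\le C\varepsilon m$.

A *round* is a time interval of length $\sigma$. Split the flow on it into consecutive increments $\psi_1,f_1,\dots,\psi_N,f_N$, of alternating durations $n$ and $m$. Let $0<\delta<1/2$ satisfy $\log(1/\delta)\le e^{\ell/2}$. Given a compact input $U_0$, define
$$U_i=\Big(f_i\big(\psi_i(U_{i-1})^\delta\big)\Big)^\delta.$$
The output of the round is $U_N$. The $\delta$-errors will be removed in Section 6.3.

**Lemma 14.** The following holds for all large $m$, uniformly in $\delta$. If $U_0$ is $(k,L)$-rich at $z$ and $e$ is a unit vector, then with probability at least $1-2\varepsilon$ the output is $(k,L)$-rich at some $z'$ with
$$|z'-z-v\sigma e|\le C\sqrt\varepsilon\,\sigma.$$
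The constant $C$ does not depend on $\varepsilon$.

*Proof.* We first record a consequence of Lemma 6, for large $m$ and $1\le j\le d-1$:

> $(*)$ If a compact set $E\subset B(x,1)$ has a $1$-Lipschitz image in $\mathbb R^j$ that covers at least half the volume of a ball of radius $r$, then $E^\delta$ is $(j,d\ell)$-rich at $x$.

To see this, lift normalised Lebesgue measure on the covered part of the ball to $E$ by a Borel section. The lift satisfies $\mu(B(y,s))\le2r^{-j}s^j$. So $\mathcal E_j(\mu^\delta)\le Ce^{j\ell+\ell/2}\le e^{d\ell}$.

Take $z=0$, and build the chain process of type $k$ from $f_1,\dots,f_N$. We prove by induction on $i$ that, with probability $1-o(1)$ as $m\to\infty$,
$$U_i\text{ is }(k,L)\text{-rich at every point of }\Gamma_i.\tag{12}$$

Condition on the increments up to $f_{i-1}$, and assume (12) for $i-1$. Then $U_{i-1}$ is $(k,2L)$-rich at every point of $\Gamma_{i-1}^\ell$. Choose a maximal $\ell$-separated subset of each of the two sets in the union (10). Both sets lie in a ball of radius $C_\varepsilon N\ell$, so the number of chosen points is bounded independently of $m$. It therefore suffices to show that $U_i$ is $(k,d\ell)$-rich at each chosen point with probability $1-o(1)$.

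A point chosen from $\Gamma_{i-1}^\ell$ is determined by the past. For it, apply (9) to $f_i\circ\psi_i$.

For a chosen point $f_i(x)$ of the second set, condition also on $f_i$. This fixes $x$ and the maps $P,Q$ of its crossing, and does not change the law of $\psi_i$. For $a\in\mathbb R^k$ with $|a|\le r$, put
$$S_a=\{y:\ |y-x|\le1,\ |f_i(y)-f_i(x)|\le1,\ Q(f_i(y)-f_i(x))=a\}.$$
The image $P(S_a-x)$ contains the ball of radius $r$ in $\mathbb R^{d-k}$. By $(*)$, $S_a^\delta$ is $(d-k,2L)$-rich at $x$. By Proposition 9, $\psi_i(U_{i-1})^\delta$ meets $S_a$ with probability $1-o(1)$, uniformly in $a$.

By Fubini's theorem and Markov's inequality, with probability $1-o(1)$ this happens for at least half of the $a$, by volume. Then $(*)$ applies to
$$E=f_i\big(\psi_i(U_{i-1})^\delta\big)\cap B(f_i(x),1)$$
with the map $y\mapsto Q(y-f_i(x))$. Since $E^\delta\subset U_i$, this proves (12).

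By (6), $\Gamma_N\subset B(0,(v+2\varepsilon)Nm)$ with probability $1-o(1)$. By Proposition 13, with probability at least $1-\varepsilon$ some $z'\in\Gamma_N$ has $z'\cdot e\ge(v-6\varepsilon)Nm$. Together these give $|z'-vNme|\le C\sqrt\varepsilon Nm$. Finally, $\sigma-Nm\le C\varepsilon Nm$. ∎

We now prove the probability estimate of Theorem 1 for integer $T$. By continuity of the flow we may assume that $\mathcal X$ is compact. Let $\mathcal T$ be the event that all orbits from $\mathcal X$ are tame on $[0,T]$. Lemma 5 gives $\mathbb P(\mathcal T^c)\le C_{\mathcal X}e^{-T}$. Put $m=\lfloor\sqrt T\rfloor$.

### 6.2 Every trajectory is close to a Lipschitz path

On $\mathcal T$, for large $T$, all orbits from $\mathcal X$ stay in $B(0,m^3)$ up to time $T$. By (6), outside a further event of probability at most $Te^{-c_\varepsilon m}$, their increments over all intervals $[im,(i+1)m]\subset[0,T]$ have length at most $(v+\varepsilon)m$. By (4), their oscillation over any interval of length $m$ is $o(T)$.

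Interpolate an orbit linearly between the times $im$, keeping it constant on the last incomplete interval. Subtract the starting point and multiply by $v/(v+\varepsilon)$. The result is a $v$-Lipschitz path from $0$ within distance $\varepsilon T+o(T)$ of the orbit.

### 6.3 Every Lipschitz path is close to a trajectory

Fix a $v$-Lipschitz path $\varphi:[0,T]\to\mathbb R^d$ with $\varphi(0)=0$. Put
$$\delta=e^{-(K+1)T},\qquad t_i=\lceil\varepsilon T\rceil+i\sigma,\qquad M=\max\{i:t_i\le T\}.$$
For large $T$ this $\delta$ is admissible in Lemma 14, and $M\ge c_\varepsilon\sqrt T$.

Choose unit vectors $e_i$ with
$$\Big|v\sigma\sum_{j=1}^ie_j-\big(\varphi(t_i)-\varphi(t_0)\big)\Big|\le v\sigma\qquad(i\le M).$$
This can be done greedily, since every vector of length at most $2v\sigma$ is within $v\sigma$ of a vector of length $v\sigma$.

*The start.* We have $k\le\lfloor d/2\rfloor\le\dim_H\mathcal X$. Choose $a\in(0,k)$ with $(k-a)(K+1)<\varepsilon/(2C_1)$. By Frostman's lemma [16], $\mathcal X$ carries a probability measure with $\mu(B(x,s))\le Hs^a$ for some $H$. By Lemma 6, $\mathcal X^\delta$ is $(k,\varepsilon T/C_1)$-rich at $0$ for large $T$. By (9), except with probability $Ce^{-cL}$, the set
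$$U^{(0)}=\Phi_{t_0}(\mathcal X^\delta)\cap B(0,L)$$
is $(k,L)$-rich at $z_0=0$.

*The rounds.* On $[t_{i-1},t_i]$ perform a round with input $U^{(i-1)}$, centre $z_{i-1}$ and direction $e_i$. If the event in Lemma 14 occurs, put $z_i=z'$. Otherwise call the round a failure and put $z_i=z_{i-1}$. Let $U^{(i)}$ be the intersection of the output with $B(z_i,L)$. Stop if this set is not $(k,L)$-rich at $z_i$.

The output contains $\Phi_{t_{i-1},t_i}(U^{(i-1)})$, and $\sigma\ge C_1L$. By (9), the probability of ever stopping is at most $CMe^{-cL}$. Given the past, each round fails with probability at most $2\varepsilon$. So more than $3\varepsilon M$ failures occur with probability at most $e^{-c_\varepsilon M}$.

Thus, with probability at least $1-e^{-c_\varepsilon\sqrt T}$, the set $U^{(M)}$ is nonempty and
$$|z_i-\varphi(t_i)|\le C\sqrt\varepsilon\,T\qquad(i\le M).$$

*Removing the errors.* Trace a point of $U^{(M)}$ backwards. This gives $x\in\mathcal X$ and points $y_0,\dots,y_{t_M}$ with
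$$|y_0-x|\le\delta,\qquad|y_{j+1}-\Phi_{j,j+1}(y_j)|\le\delta,\qquad|y_{t_i}-z_i|\le L.$$
Put $\Delta_j=|y_j-\Phi_j(x)|$. As long as $\Delta_j\le1$, we have $\Delta_{j+1}\le e^{\xi_j}\Delta_j+\delta$, where $\xi_j$ is taken along the true orbit of $x$. On $\mathcal T$, induction gives
$$\Delta_j\le(j+1)\,\delta\exp\sum_{i<j}\xi_i\le(T+1)e^{-T}\le1.$$
Using (4) on $[0,t_0]$, between consecutive $t_i$, and on $[t_M,T]$, we obtain
$$\sup_{t\le T}|\Phi_t(x)-\varphi(t)|\le C\big(\sqrt\varepsilon+\omega(2\varepsilon)\big)T.$$

Apply this to the rescalings of a finite $\varepsilon$-net of the compact set $\mathrm{Lip}(v)$. Since $\varepsilon$ is arbitrarily small, Sections 6.2 and 6.3 give the probability estimate for integer $T$. The Borel–Cantelli lemma gives almost sure convergence along the integers.

Restricting or extending Lipschitz paths shows that, for real $T\ge1$,
$$d_H(F_T(\mathcal X),\mathrm{Lip}(v))\le2\,d_H(F_{\lceil T\rceil}(\mathcal X),\mathrm{Lip}(v)).$$
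So both conclusions hold for real $T$. Taking endpoints of paths gives the limit of $T^{-1}\Phi_T(\mathcal X)$. Taking the union of their ranges gives the limit of $T^{-1}\mathcal W_T(\mathcal X)$. ∎

## 7. Proof of Theorem 3

The Fourier transform of $b$ is a positive multiple of $(|\zeta|^2\mathrm{Id}-\zeta\zeta^{\mathsf T})e^{-|\zeta|^2/2}$. So $b$ is an incompressible isotropic covariance, and (H) holds. We have
$$B_L(r)=e^{-r^2/2},\qquad B_N(r)=\Big(1-\frac{r^2}{d-1}\Big)e^{-r^2/2},\qquad\beta_L=1,\qquad\lambda_1=\frac d2.$$
We work in the original units. Formula (5) still describes the speed of Theorem 1. Indeed, by (F4) and a union bound, its value does not change if the unit ball is replaced by another ball, or the integer times by multiples of another step.

**Cubes are slow.** Fix $p>j$ and a vector $\theta$ with $|\theta|^2=p(d+p)$. Morrey's inequality for $e^{\theta\cdot\Phi_t/p}$ on $\mathcal X_j$ gives
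$$\sup_{\mathcal X_j}e^{\theta\cdot\Phi_t}\le C_p\int_{\mathcal X_j}e^{\theta\cdot\Phi_t(x)}\Big(1+\sum_{i\le j}|\partial_i\Phi_t(x)|^p\Big)dx.$$
By (F3), the right side has expectation at most
$$C_p\,e^{|\theta|^2t/2}\,e^{p(d+p)t/2}=C_p\,e^{|\theta|^2t}.$$
The left side is a submartingale. Doob's inequality therefore gives
$$\mathbb P\Big(\sup_{y\in\mathcal W_T(\mathcal X_j)}\theta\cdot y>(|\theta|^2+\varepsilon)T\Big)\le C_pe^{-\varepsilon T}.$$
Apply the Borel–Cantelli lemma along the integers for a countable dense set of directions. Letting $\varepsilon\downarrow0$ and $p\downarrow j$ gives the bound $\sqrt{j(d+j)}$.

**Balls are fast.** Let $F(z)=|z|^{-d/2}$ and $r=|z|$. The generator $\mathcal A$ of $Z$ acts on radial functions as
$$(1-B_L)\,\partial_r^2+(d-1)(1-B_N)\,r^{-1}\partial_r.$$
Using $1-e^{-u}\ge ue^{-u}$, we get
$$-\frac{\mathcal AF}{F}=\frac d{2r^2}\Big[\Big(\frac d2-2\Big)\big(1-e^{-r^2/2}\big)+r^2e^{-r^2/2}\Big]\ge\frac{d^2}8e^{-r^2/2}.$$
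Now take $|\theta|^2=d^2/8$. Since $\theta\cdot b(z)\theta\le|\theta|^2e^{-r^2/2}$, we have $\mathcal AF+(\theta\cdot b\,\theta)F\le0$.

Put $G_t(x)=\exp\big(\theta\cdot(\Phi_t(x)-x)-|\theta|^2t/2\big)$. By (F2) and Itô's formula, $G_t(x)G_t(x')F(Z_t)$ is a nonnegative local supermartingale. Hence
$$\mathbb E\big[G_t(x)G_t(x')\,|Z_t|^{-d/2}\big]\le|x-x'|^{-d/2}.$$
Define
$$H_t=\int_{B(0,1)}G_t(x)\,\mathbf 1\{|\Phi_t(x)-x-\theta t|\le\varepsilon t\}\,dx.$$
By Gaussian tilting, $\mathbb EH_t$ tends to the volume of $B(0,1)$. When the indicators for $x$ and $x'$ are both one, $|Z_t|\le2+2\varepsilon t$. Therefore
$$\mathbb EH_t^2\le(2+2\varepsilon t)^{d/2}\iint_{B(0,1)^2}|x-x'|^{-d/2}\,dx\,dx'\le Ct^{d/2}$$
for $t\ge1$ and $\varepsilon\le1$.

By the Cauchy–Schwarz inequality, for large $n$,
$$\mathbb P\big(D_n\ge(|\theta|-\varepsilon)n\big)\ge\mathbb P(H_n>0)\ge cn^{-d/2}.$$
This does not decay exponentially, so (5) gives $v\ge d/\sqrt8$.

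Finally, $j\le d/9$ implies $j(d+j)\le10d^2/81<d^2/8$. ∎

## References

1. L. Arnold, *Random Dynamical Systems*, Springer, 1998.
2. H. van Bargen, A weak limit shape theorem for planar isotropic Brownian flows, arXiv:1006.5851.
3. P. Baxendale and T. E. Harris, Isotropic stochastic flows, *Ann. Probab.* 14 (1986), 1155–1179.
4. M. Biskamp, Asymptotic support theorem for planar isotropic Brownian flows, *Ann. Probab.* 41 (2013), 699–721.
5. E. Bolthausen, A note on the diffusion of directed polymers in a random environment, *Comm. Math. Phys.* 123 (1989).
6. M. Cranston, M. Scheutzow and D. Steinsaltz, Linear expansion of isotropic Brownian flows, *Electron. Commun. Probab.* 4 (1999), 91–101.
7. M. Cranston, M. Scheutzow and D. Steinsaltz, Linear bounds for stochastic dispersion, *Ann. Probab.* 28 (2000), 1852–1869.
8. D. Dolgopyat, V. Kaloshin and L. Koralov, A limit shape theorem for periodic stochastic dispersion, *Comm. Pure Appl. Math.* 57 (2004), 1127–1158.
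9. D. Dolgopyat, V. Kaloshin and L. Koralov, Sample path properties of the stochastic flows, *Ann. Probab.* 32 (2004).
10. K. Falconer, The Hausdorff dimension of self-affine fractals, *Math. Proc. Cambridge Philos. Soc.* 103 (1988).
11. B. Hajek, Hitting-time and occupation-time bounds implied by drift analysis with applications, *Adv. Appl. Probab.* 14 (1982).
12. A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, *Publ. Math. IHÉS* 51 (1980).
13. H. Kesten, On the speed of convergence in first-passage percolation, *Ann. Appl. Probab.* 3 (1993).
14. H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
15. Y. Le Jan, On isotropic Brownian motions, *Z. Wahrsch. Verw. Gebiete* 70 (1985), 609–620.
16. P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
17. M. Scheutzow, Chaining techniques and their application to stochastic flows, arXiv:0804.1263.
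18. M. Scheutzow and D. Steinsaltz, Chasing balls through martingale fields, *Ann. Probab.* 30 (2002).
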